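\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\prop}{\mathsf{prop}}
\newcommand{\mms}{\mathsf{mms}}
\newcommand{\MS}{\textsc{Match-and-Shift}}
\newcommand{\EF}{\textsc{Equal-Filling}}
\newcommand{\DS}{\textsc{Drain-and-Sample}}

\title{A Short Proof of Class Fairness in Online Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosseini, Huang, Igarashi, and Shah showed that indivisible items can be matched online, without waste, so that each class of agents receives $0.593$ of its proportional share in expectation. Their proof imports the multi-way online correlated selection theorem of Gao et al.\ and ends with a numerical integration.

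We give a short, self-contained proof of this guarantee, with the slightly larger constant $\int_0^1 \mathrm{d}z/(1-\ln z)=0.5963\ldots$. Our algorithm performs water-filling directly on upper bounds for the probabilities that agents are unmatched. The analytic part of the rounding then reduces to AM--GM and $\ln t\le t-1$. One telescoping sum completes the proof, and the same sum yields both $1-1/e$ guarantees of Hosseini et al.\ for divisible items.
\end{abstract}

\section{Introduction}

In online matching, each arriving item must be given away before the next one is seen. When the recipients belong to different communities, a large matching can still leave one community with almost nothing. Hosseini, Huang, Igarashi, and Shah~\cite{HHIS} formalized this concern by dividing the agents into $k$ classes and applying the standards of fair division to the classes.

\paragraph{The barrier at one half.}
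A class's \emph{proportional share} is the value it could secure by cutting the items into $k$ fractional bundles and taking the worst one. Hosseini et al.\ obtain a $1-1/e$ fraction of this share for divisible items. For indivisible items, their analysis with independent rounding gives only $1/2$. Their deepest result~\cite[Theorem~5]{HHIS} passes this barrier: a non-wasteful randomized algorithm achieves $0.593$.

\paragraph{Where the difficulty lies.}
That algorithm computes a fractional allocation and rounds it by online correlated selection (OCS). The proof quotes a theorem of Gao et al.~\cite[Theorem~6]{Gao}, by which an agent of total fractional load $y$ stays unmatched with probability at most
\begin{equation}\label{eq:cubic}
\exp\Bigl(-y-\tfrac12y^2-\tfrac{4-2\sqrt3}{3}\,y^3\Bigr).
\end{equation}
It then bounds the proportional share once for each water level, solves an integral equation to combine these bounds, and evaluates the result numerically. The bound~\eqref{eq:cubic} must hold however the load was accumulated, which is more than the application needs.

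\begin{quote}
\emph{Can the allocation and the rounding be chosen together so that the whole proof, rounding included, is elementary?}
\end{quote}

\subsection{Our Results}

We answer this question in the affirmative. Along the way we prove the guarantees of all three algorithmic theorems of~\cite{HHIS}, assuming no result on matching or rounding.

\begin{itemize}
\item \textbf{Randomized algorithms (main result).} The algorithm \DS{} is non-wasteful, obtains half of the optimal welfare, and gives each class $\Gamma=0.5963\ldots$ of its proportional share in expectation (Theorem~\ref{thm:main}). The proof consists of Lemmas~\ref{lem:drain} and~\ref{lem:sample} and one differentiation; see Table~\ref{tab:compare}. The algorithm of~\cite[Theorem~5]{HHIS} has the OCS built into its definition, so we replace that algorithm. The model and the benchmarks are unchanged.
\item \textbf{Divisible matching.} One application of Lemma~\ref{lem:drain} proves both fairness guarantees of the original \EF{} algorithm (Theorem~\ref{thm:div}).
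\item \textbf{Deterministic indivisible matching.} The original analysis of \MS{} is already elementary. We include a condensed version for completeness (Theorem~\ref{thm:indiv}) and claim no new idea there. Nothing else depends on it.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
& Earlier proof~\cite{HHIS,Gao} & This proof\\
\midrule
Quantity that is leveled & fractional load & bound on $\Pr[\text{unmatched}]$\\
Rounding estimate & cubic exponent~\eqref{eq:cubic} & AM--GM and $\ln t\le t-1$\\
Comparison with the share & level sets, integral equation & telescoping sum\\
Ratio & $0.5936$, found numerically & $\int_0^1\mathrm{d}z/(1-\ln z)=0.5963\ldots$\\
\bottomrule
\end{tabular}
\caption{The two proofs of the randomized guarantee.}
\label{tab:compare}
\end{table}

\subsection{Related Work}

\paragraph{Online matching.}
The optimal ratio without classes is $1-1/e$, due to Karp, Vazirani, and Vazirani~\cite{KVV}, and water-filling goes back to Kalyanasundaram and Pruhs~\cite{KP}. Lemma~\ref{lem:drain} is a discrete form of the standard primal--dual analysis~\cite{BJN,DJK}. Letting the amount poured depend on the final water level is a device of Wang and Wong~\cite{WW}. The ratio $0.596$ also appears in work of Goyal and Udwani~\cite{GU} on a different problem, matching with stochastic rewards.

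\paragraph{Online rounding.}
OCS was introduced by Fahrbach et al.~\cite{FHTZ}. Our closest predecessor is the multi-way scheme of Gao et al.~\cite{Gao}. From it we take the idea of dividing an agent's sampling weight by a bound on its probability of being unmatched, and the induction over sets of agents that gives~\eqref{eq:survive} below. Our contribution is the rule for updating these bounds, which makes both the end of the induction and the fairness analysis short. Allocation and rounding have been fitted to each other before, by Buchbinder, Naor, and Wajc~\cite{BNW} for two-choice algorithms and by Huang et al.~\cite{HLLS} for sampling without replacement. Recently, Farhadi and Hajiaghayi~\cite{FH} obtained a ratio of $0.6$ for edge-weighted matching with free disposal and no classes, using a minimax allocation rule and a machine-verified analysis.

\paragraph{Fairness in online matching.}
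Hajiaghayi et al.~\cite{HJSSS} analyze a simple randomized algorithm that also controls class envy, but their proportionality ratio is $1/2$. Borst and Springer~\cite{BS} trade class envy against welfare. Their proportionality result for indivisible items again invokes OCS.

\section{Model}

We use the model of~\cite{HHIS}. A finite bipartite graph $(N,M,E)$ joins agents $a\in N$ to the items $o\in M$ that they like. The agents form disjoint classes $N_1,\dots,N_k$, and $N_{i,o}$ is the set of agents in class $i$ who like $o$. We write $t^+=\max\{t,0\}$.

\paragraph{Matchings and class valuations.}
A \emph{matching} is a nonnegative matrix $X=(x_{a,o})$ whose row and column sums are at most $1$. It is \emph{indivisible} if its entries are $0$ or $1$. The bundle of class $i$ is the vector $Y_i=(\sum_{a\in N_i}x_{a,o})_{o\in M}$, which we identify with a set when $X$ is indivisible. The value of class $i$ is $V_i(X)=\sum_o\sum_{a\in N_{i,o}}x_{a,o}$.

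For $y\in[0,1]^M$, the \emph{optimistic value} $V_i^*(y)$ is the maximum of $\sum z_{a,o}$ over nonnegative weights $z$ on the edges incident to $N_i$, subject to $\sum_o z_{a,o}\le1$ for each $a$ and $\sum_a z_{a,o}\le y_o$ for each $o$.

\subsection{Solution Concepts}

The \emph{proportional share} $\prop_i$ is the maximum of $\min_j V_i^*(Y_j)$ over all matchings. The \emph{maximin share} $\mms_i$ is the same maximum over indivisible matchings.

\begin{definition}[Class fairness]
A matching $X$ is
\begin{itemize}
\item $\alpha$-CPROP if $V_i(X)\ge\alpha\,\prop_i$ for all $i$, and $\alpha$-CMMS if $V_i(X)\ge\alpha\,\mms_i$ for all $i$;
\item $\alpha$-CEF if $V_i(X)\ge\alpha V_i^*(Y_j)$ for all $i,j$;
\item $\alpha$-CEF1 if it is indivisible and, for all $i,j$ with $Y_j\ne\emptyset$, some $o\in Y_j$ satisfies $V_i(X)\ge\alpha V_i^*(Y_j\setminus\{o\})$.
\end{itemize}
\end{definition}

\begin{definition}[Efficiency]
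A matching $X$ is \emph{non-wasteful} if every edge has an endpoint whose row or column sum is $1$. It is $\alpha$-USW if its welfare $\sum_iV_i(X)$ is at least $\alpha$ times that of any matching.
\end{definition}

All algorithms below assign items only along edges. We use two routine facts.

\begin{proposition}\label{prop:basic}
\textup{(a)} A non-wasteful matching supported on $E$ is $\frac12$-USW.
\textup{(b)} For every class $i$, $\prop_i\le V_i^*(\frac1k\mathbf 1)$.
\end{proposition}
\begin{proof}
(a) Its row and column sums form a fractional vertex cover whose total is twice its welfare, and such a cover bounds the welfare of every matching.
(b) Since $\sum_jY_j\le\mathbf 1$, the average of optimal weights for $V_i^*(Y_1),\dots,V_i^*(Y_k)$ is feasible for $V_i^*(\frac1k\mathbf 1)$.
\end{proof}

\subsection{Online Model}

The agents and classes are known at the start, and the number of items is not. Each item reveals its edges on arrival and is then irrevocably assigned or discarded. The graph and the arrival order are fixed independently of the algorithm's random choices. A randomized algorithm is $\alpha$-CPROP if $\E[V_i(X)]\ge\alpha\,\prop_i$ for all $i$.

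\section{Deterministic Algorithms for Indivisible Items}

\MS{}~\cite{HHIS} keeps the classes in a queue. It finds the first class with an unmatched agent who likes the current item, gives the item to such an agent, and sends that class to the back.

\begin{theorem}[{\cite[Theorem~1]{HHIS}}]\label{thm:indiv}
\MS{} is non-wasteful, $\frac12$-CEF1, $\frac12$-CMMS, and $\frac12$-USW.
\end{theorem}
\begin{proof}
The algorithm is non-wasteful by construction, hence $\frac12$-USW. Fix a class $i$, put $t=V_i(X)=|Y_i|$, and let $L$ be the set of items liked by an agent of $N_i$ who is never matched. Then $V_i^*(S)\le t+|S\cap L|$ for every set $S$ of items.

Once a class $j\ne i$ is served, it stays behind $i$, and so receives nothing from $L$, until $i$ is served. Thus $|Y_j\cap L|\le t+1$, while $|Y_i\cap L|\le t$. Deleting one item from a nonempty bundle, chosen in $L$ if possible, leaves optimistic value at most $2t$. This is $\frac12$-CEF1. Every item of $L$ is matched, so $|L|<k(t+1)$. Among any $k$ disjoint bundles, one therefore has at most $t$ items of $L$, and $\mms_i\le2t$.
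\end{proof}

\section{Deterministic Algorithms for Divisible Items}

\subsection{Draining}

We describe water-filling in terms of what each agent still lacks. In a \emph{draining process} for class $i$, each agent $a\in N_i$ has a \emph{level} $u_a$, initially $1$. When item $o$ arrives, a threshold $\lambda_o\in[0,1]$ is chosen and each $a\in N_{i,o}$ has its level replaced by $\min\{u_a,\lambda_o\}$. Let $D_o$ be the total decrease of the levels in this step.

\begin{lemma}\label{lem:drain}
Let $g$ be differentiable, concave, and nondecreasing on $[0,1]$, with $g(0)=0$, and let $y\in[0,1]^M$. If a draining process for class $i$ satisfies
\begin{equation}\label{eq:pay}
\bigl(1-g'(\lambda_o)\bigr)D_o\ge y_o\,g(\lambda_o)\qquad\text{for every item }o,
\end{equation}
then its final levels satisfy $\sum_{a\in N_i}(1-u_a)\ge g(1)\,V_i^*(y)$.
\end{lemma}
\begin{proof}
When a level falls from $u$ to $\lambda_o$, concavity gives $g(u)-g(\lambda_o)\le g'(\lambda_o)(u-\lambda_o)$. Hence item $o$ lowers $\sum_{a\in N_i}(u_a-g(u_a))$ by at least $(1-g'(\lambda_o))D_o\ge y_og(\lambda_o)$. Summing over the items gives the first inequality below. For the second, let $z$ attain $V_i^*(y)$ and use its constraints:
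\[
\sum_{a\in N_i}(1-u_a)
\ \ge\ \sum_{a\in N_i}\bigl(g(1)-g(u_a)\bigr)+\sum_o y_o\,g(\lambda_o)
\ \ge\ \sum_{a,o}z_{a,o}\bigl(g(1)-g(u_a)+g(\lambda_o)\bigr).
\]
The final levels satisfy $u_a\le\lambda_o$ whenever $a\in N_{i,o}$, so the last sum is at least $g(1)V_i^*(y)$.
\end{proof}

\subsection{Algorithm \EF}

Let $u_a$ be the unused capacity of agent $a$. When $o$ arrives, \EF{}~\cite{HHIS} computes the demands $d_{i,o}=\sum_{a\in N_{i,o}}u_a$ and the largest $\tau_o\le1$ with $\sum_i\min\{\tau_o,d_{i,o}\}\le1$. Class $i$ receives $\min\{\tau_o,d_{i,o}\}$. It gives $(u_a-\lambda_o)^+$ to each $a\in N_{i,o}$, using the smallest threshold $\lambda_o\ge0$ that distributes exactly this amount. Each class thus runs a draining process.

\begin{theorem}[{\cite[Theorem~3]{HHIS}}]\label{thm:div}
\EF{} is non-wasteful, $(1-1/e)$-CEF, $(1-1/e)$-CPROP, and $\frac12$-USW.
\end{theorem}
\begin{proof}
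Fix a class $i$. If $\lambda_o=0$, all agents in $N_{i,o}$ are filled to capacity. If $\lambda_o>0$, then $D_o=\tau_o<d_{i,o}$, and the maximality of $\tau_o$ implies that $o$ is fully assigned. This gives non-wastefulness, hence $\frac12$-USW.

The function $g(\lambda)=1-e^{-\lambda}$ satisfies $1-g'=g$, so in both cases~\eqref{eq:pay} holds with $y=\tau$. Lemma~\ref{lem:drain} gives $V_i(X)\ge(1-1/e)V_i^*(\tau)$. Both fairness claims follow, because $\tau\ge Y_j$ for all $j$ and $\tau\ge\frac1k\mathbf 1$.
\end{proof}

\section{Randomized Algorithms for Indivisible Items}\label{sec:rand}

We again run a draining process in each class. The level $u_a$ will now bound the probability that $a$ is unmatched. Put
\[
h(\lambda)=1-\ln\lambda,\qquad
\Gamma=\int_0^1\frac{\mathrm{d}z}{h(z)}=\int_0^\infty\frac{e^{-t}}{1+t}\dif t .
\]
This is the Euler--Gompertz constant, $\Gamma=0.596347\ldots$~\cite{OEIS}. Appendix~\ref{app} checks $\Gamma>0.593$ by hand.

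\subsection{Algorithm \DS}

\begin{algorithm}[ht]
\caption{\DS}
\DontPrintSemicolon
Set $u_a\gets1$ for every agent $a$\;
\For{each arriving item $o$}{
  Set $q_a\gets0$ and $u'_a\gets u_a$ for every agent $a$\;
  \For{each class $i$ with $N_{i,o}\ne\emptyset$}{
    Find $\lambda\in(0,1)$ with $\sum_{a\in N_{i,o}}(u_a-\lambda)^+=\lambda h(\lambda)/k$\;\label{line:root}
    For $a\in N_{i,o}$, set $q_a\gets(u_a-\lambda)^+/(\lambda h(\lambda))$ and $u'_a\gets\min\{u_a,\lambda\}$\;
  }
  \eIf{some unmatched agent has $q_a>0$}{
    Match $o$ to an unmatched agent $a$ drawn with probability proportional to $q_a/u_a$\;
  }{
    Match $o$ to any unmatched agent who likes it, if there is one\;
  }
  Set $u\gets u'$\;
}
\end{algorithm}

The equation in Line~\ref{line:root} has a unique root. Both sides are continuous, the left side is nonincreasing from a positive value to $0$, and the right side strictly increases from $0$ to $1/k$. In particular, the levels stay positive.

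Levels are updated for matched and unmatched agents alike, so $u$ and $q$ do not depend on the random choices. One may think of $q_a$ as the part of the item charged to $a$. Each class is charged at most $1/k$, so $\sum_aq_a\le1$.

\subsection{Analysis}

\begin{lemma}\label{lem:sample}
After every step, the set $U$ of unmatched agents satisfies
\[
\Pr[S\subseteq U]\le u(S):=\prod_{a\in S}u_a\qquad\text{for all }S\subseteq N.
\]
\end{lemma}
\begin{proof}
The claim holds initially. Assume it for $U$ and $u$, and let $U'$ and $u'$ be their values after the next item. Fix $S$, let $I$ be the indicator of $S\subseteq U$, and put
\[
m=1-\sum_{a\in S}q_a,\qquad W=\sum_{a\in S}\frac{q_a}{u_a},\qquad Z=\sum_{b\in U\setminus S}\frac{q_b}{u_b}.
\]
If $W=0$, no level in $S$ changes, and the claim follows from $U'\subseteq U$. So let $W>0$.

When $I=1$, the item misses $S$ with probability $Z/(Z+W)$. The hypothesis for $S$ and for the sets $S\cup\{b\}$ gives $\E[I]\le u(S)$ and $\E[IZ]\le u(S)\sum_{b\notin S}q_b\le m\,u(S)$. Bounding the concave function $z\mapsto z/(z+W)$ by its tangent at $m$, we get
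\begin{equation}\label{eq:survive}
\Pr[S\subseteq U']=\E\Bigl[I\,\frac{Z}{Z+W}\Bigr]
\le\E\Bigl[I\,\frac{m^2+WZ}{(m+W)^2}\Bigr]
\le u(S)\,\frac{m}{m+W}.
\end{equation}

The numerator satisfies $m\le\prod_{a\in S}(1-q_a)$. The denominator is the average of the numbers $1$ and $1/u_a$ with weights $m$ and $q_a$, so AM--GM gives $m+W\ge\prod_{a\in S}u_a^{-q_a}$. It therefore suffices to prove, for each agent,
\begin{equation}\label{eq:one}
(1-q_a)\,u_a^{q_a}\le u'_a/u_a .
\end{equation}
If $q_a=0$, both sides equal $1$. Otherwise $u'_a$ is the threshold $\lambda$ of the agent's class, and $\rho=u_a/\lambda$ satisfies $\rho-1=q_a(1-\ln\lambda)$ by the definition of $q_a$. Two uses of $\ln t\le t-1$ give
\[
\rho(1-q_a)-1=q_a(1-\rho-\ln\lambda)\le-q_a\ln(\rho\lambda)=\ln\bigl(u_a^{-q_a}\bigr)\le u_a^{-q_a}-1,
\]
which is~\eqref{eq:one}.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
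For any number of classes, \DS{} is $\Gamma$-CPROP, and in particular $0.593$-CPROP. On every run, its output is an indivisible matching that is non-wasteful and $\frac12$-USW.
\end{theorem}
\begin{proof}
An item is discarded only when all agents who like it are matched. Hence the output is non-wasteful, and it is $\frac12$-USW by Proposition~\ref{prop:basic}(a).

For proportionality, set $g(0)=0$ and, for $\lambda\in(0,1]$,
\[
g(\lambda)=h(\lambda)\int_0^\lambda\frac{\mathrm{d}z}{h(z)},
\qquad\text{so that}\qquad
1-g'(\lambda)=\frac1\lambda\int_0^\lambda\frac{\mathrm{d}z}{h(z)}=\frac{g(\lambda)}{\lambda h(\lambda)}.
\]
The function $1/h$ increases from $0$ to $1$. Hence $0\le g(\lambda)\le\lambda$, and the running average $1-g'$ of $1/h$ increases from $0$ and stays below $1$. So $g$ is differentiable, concave, and nondecreasing on $[0,1]$, with $g(1)=\Gamma$.

Fix a class $i$. If $N_{i,o}\ne\emptyset$, Line~\ref{line:root} says that $D_o=\lambda_oh(\lambda_o)/k$, so~\eqref{eq:pay} holds with equality for $y_o=1/k$. If $N_{i,o}=\emptyset$, take $\lambda_o=0$, and both sides of~\eqref{eq:pay} vanish. Lemma~\ref{lem:sample} for singletons, Lemma~\ref{lem:drain}, and Proposition~\ref{prop:basic}(b) now give
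\[
\E[V_i(X)]\ \ge\ \sum_{a\in N_i}(1-u_a)\ \ge\ \Gamma\,V_i^*\bigl(\tfrac1k\mathbf 1\bigr)\ \ge\ \Gamma\,\prop_i.\qedhere
\]
\end{proof}

\begin{remark}[The choice of update rule]
For small $q$, the left side of~\eqref{eq:one} is $1-q\,h(u)+O(q^2)$. This suggests lowering a level $u$ at rate $u\,h(u)$ per unit of charge. The algorithm evaluates this rate at the new level $\lambda$. That choice makes~\eqref{eq:one} valid for charges of every size. It costs nothing in Lemma~\ref{lem:drain}, where $g$ and $g'$ are also evaluated at the new level.
\end{remark}

\section{Discussion}

Lemma~\ref{lem:sample} does not reprove the OCS bound~\eqref{eq:cubic}: an agent's level depends on its sequence of charges and not only on their sum. Class proportionality does not need a bound in terms of the sum, and dropping that requirement is what shortens the proof.

The case of one class shows that no randomized algorithm is better than $(1-1/e)$-CPROP~\cite{KVV}. We do not know whether that ratio can be attained with indivisible items for every number of classes.

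\appendix
\section{Omitted Material from Section~\ref{sec:rand}}\label{app}

We verify $\Gamma>0.593$ without using its tabulated value. Let $J_n=\int_0^\infty e^{-t}(1+t)^{-n}\dif t$, so that $J_1=\Gamma$. Integration by parts gives $J_{n+1}=(1-J_n)/n$. Thus $J_2=1-\Gamma$, $J_3=\Gamma/2$, $J_4=(2-\Gamma)/6$, and $J_5=(4+\Gamma)/24$. It follows that
\[
0<\int_0^\infty\frac{e^{-t}}{1+t}\Bigl(1-\frac1{1+t}\Bigr)^4\dif t
=J_1-4J_2+6J_3-4J_4+J_5=\frac{209\,\Gamma-124}{24},
\]
and so $\Gamma>124/209>0.593$.

\end{document}
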